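\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}

\title[A short proof of the effective Kaplansky theorem]
{A short proof of the effective Kaplansky theorem for valuations
centred on complete regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We embed an unramified complete regular local ring, equipped with a valuation,
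into a ring of generalized Puiseux series. The series are found term by term,
and the procedure is justified by a Euclidean division. The argument is the
same in every characteristic and in every rank.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In characteristic zero, the method of Newton and Puiseux expands an algebraic
function of $t$ by finding one term at a time. In characteristic $p$ the
exponents need not have a common denominator, as the root
$\sum_{i\geq1}t^{-1/p^i}$ of $X^p-X-t^{-1}$ shows. One then works with Hahn's
series \cite{hahn}, whose exponents may form any well-ordered set.

In 1942, Kaplansky \cite{kap} showed how to embed valued fields of equal
characteristic into fields of such series. He studies pseudo-convergent
sequences, of algebraic and of transcendental type, and proves that the maximal
immediate extension is unique under his hypothesis~A. This hypothesis holds when
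the residue field is algebraically closed and the value group is $p$-divisible.
In 1993, Poonen \cite{poonen} constructed the series fields of mixed
characteristic and gave a new proof for divisible value groups.

For local uniformization one wants to know the series themselves. San Saturnino
\cite{ss} treats a complete regular local ring with a valuation whose rank is
one, except possibly in the last variable. He expands the variables by following
a complete system of key polynomials, and the exponents lie in the
$p$-divisible hull of the value group. More recently, Teissier \cite{teissier}
obtained parametrizations of complete equicharacteristic domains with
algebraically closed residue field, for zero-dimensional valuations of rank one
or with finitely generated semigroup. He uses a valuative Cohen theorem and
toric methods.

This article gives a short proof of the main theorem of \cite{ss}, with the same
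ring of series and with no condition on the rank or on the residue extension. We
ask the embedding to preserve leading terms, and not only values. Suppose that a
series $y$ is not yet an expansion of an element $x$. We take a polynomial of
least degree whose leading terms at $x$ and at $y$ differ. Euclidean division
shows that it is automatically a key polynomial. Its Newton polygon then gives
the next exponent of $y$, and an additive equation gives the next coefficient.

No system of key polynomials is therefore built in advance, and limit ordinals
need no separate argument. Algebraic and transcendental elements are treated
together, as are residual, ramified and immediate extensions. We use neither
pseudo-convergent sequences, nor maximal extensions, nor Hensel's lemma, nor the
algebraic closedness of series fields. Apart from textbook algebra, the only
result we quote is the construction of the series fields.

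The ingredients have a history. Expanding an element through partial expansions
and key polynomials is the plan of \cite{ss}. Key polynomials originate with Mac
Lane \cite{maclane}, and our definition is a variant of the one in
\cite{dms,ns}. The binomial argument which singles out the powers of $p$ goes
back to \cite{kap}, and is applied to key polynomials in \cite{ns}. A
transfinite Newton algorithm for the roots of one polynomial appears in
\cite{lampert,kedlaya}. Angular components are used by Pas \cite{pas}, and
extending embeddings that preserve leading terms is the purpose of the embedding
lemmas of model theory \cite{kuhlmann,hh,soto}, which rest on Kaplansky's
theory. The existence statement below can also be derived from that theory. Our
contribution is the direct argument of Sections \ref{s:key} and \ref{s:main}.

Section \ref{s:series} recalls the series fields. Section \ref{s:lt} fixes the
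target ring and defines leading terms. Section \ref{s:key} finds the next term
of an expansion, and Section \ref{s:main} proves the embedding theorem. Section
\ref{s:comp} shows that in rank one the expansions of the variables determine
the embedding, and ends with an example.

\medskip
\noindent\textbf{Notation.}
Let $(R,\mm,k)$ be a complete regular local ring. Let $p$ be the characteristic
of $k$ if it is positive, and $p=1$ otherwise. In mixed characteristic we assume
that $p\notin\mm^2$. Cohen's theorem gives
\[
R=k[[u_1,\dots,u_d]]\qquad\text{or}\qquad R=W[[u_1,\dots,u_d]],
\]
where $W$ is a complete discrete valuation ring with uniformizer $p$. We put
$K_0=k$ in the first case and $K_0=\Frac W$ in the second.

Let $\nu$ be a valuation of $K=\Frac R$ which is nonnegative on $R$ and positive
on $\mm$. We write $R_\nu$ for its ring, $k_\nu$ for its residue field and
$\Gamma$ for its value group. We fix an algebraic closure $\kappa$ of $k_\nu$
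and put
\[
\Gamma_\Q=\Gamma\otimes_\Z\Q,\qquad
\Gamma'=\bigcup_{i\geq0}p^{-i}\Gamma\subset\Gamma_\Q .
\]
The Hasse derivatives of a polynomial $f$ are defined by
$f(X+T)=\sum_i\partial_if(X)\,T^i$. They satisfy
$\partial_{j-i}\partial_i=\binom ji\partial_j$.

\section{Rings of generalized series}\label{s:series}

\begin{defi}
Let $B$ be a ring and $G$ an ordered abelian group. We write $B((t^G))$ for the
ring of series $\sum_{\gamma\in G}a_\gamma t^\gamma$ with coefficients in $B$
and well-ordered support. The series with support in $G_{\geq0}$ form the
subring $B[[t^G]]$.
\end{defi}

If $B$ is a field, then so is $B((t^G))$, and the least exponent defines a
valuation $v$ with ring $B[[t^G]]$; see \cite{hahn,poonen}.

For mixed characteristic, let $C$ be a complete discrete valuation ring of
characteristic zero with uniformizer $p$ and perfect residue field. Fix an
ordered embedding $\Z\subset G$. Let $N$ be the set of series in $C((t^G))$ such
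that $\sum_{n\in\Z}a_{\gamma+n}p^n=0$ for every $\gamma\in G$.

\begin{prop}[{\cite[Propositions 3--5 and Corollary 3]{poonen}}]\label{p:poonen}
The set $N$ is a maximal ideal. Let $S\ni0$ be a set of representatives of
$C/pC$. Every element of the field $C((p^G))=C((t^G))/N$ is represented by
exactly one series with coefficients in $S$. The least exponent of that series
defines a valuation $v$ with value group $G$ and residue field $C/pC$, whose
ring is the image of $C[[t^G]]$.
\end{prop}

We keep the notation $t^\gamma$ in the quotient, where $t^1=p$. In both cases,
the valuation ring of $v$ is called a \textbf{Mal'cev--Neumann ring}.

\section{The Mal'cev--Neumann ring and leading terms}\label{s:lt}

If $R$ has equal characteristic, put
\[
H=\kappa((t^{\Gamma'})),\qquad A_R=\kappa[[t^{\Gamma'}]],
\]
and write $\tilde c=c$ for $c\in\kappa$.

If $R$ has mixed characteristic, choose a discrete valuation ring
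$\overline W\supset W$ with uniformizer $p$ and residue field $\kappa$
\cite[Theorem 29.1]{matsumura}. Any such ring will do, for instance the one in
\cite[\S2]{ss}. Let $C$ be its completion, embed $\Z$ in $\Gamma'$ by
$1\mapsto\nu(p)$, and put $H=C((p^{\Gamma'}))$. Choose a representative
$\tilde c\in\overline W$ of each $c\in\kappa$, with $\tilde0=0$ and
$\tilde1=1$. By Proposition \ref{p:poonen}, the valuation ring of $H$ is the
image of $\overline W[[t^{\Gamma'}]]$. We denote it by
\[
A_R=\overline W[[p^{\Gamma'}]].
\]

In either case $H$ contains $K_0$, has value group $\Gamma'$ and has residue
field $\kappa$. For $y\in H^\times$, let $\ac(y)\in\kappa^\times$ be the residue
of $yt^{-v(y)}$. This is the first coefficient of $y$. We need a similar map on
$K$.

\begin{lem}\label{l:ac}
There is a homomorphism $\ac:K^\times\to\kappa^\times$ which is the residue map
on $R_\nu^\times$ and, in mixed characteristic, sends $p$ to $1$.
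\end{lem}

\begin{proof}
These conditions define a homomorphism on the subgroup $R_\nu^\times$,
respectively $R_\nu^\times\times p^\Z$. It extends to $K^\times$ because the
group $\kappa^\times$ is divisible.
\end{proof}

We fix such a map. Let $(L,w)$ be either $(K,\nu)$ or $(H,v)$. The following
forms lie in the group algebra of $\Gamma_\Q$ over $\kappa[T]$, whose basis we
write $(\tau^\lambda)_{\lambda\in\Gamma_\Q}$. Forms coming from $K$ and from $H$
can thus be compared.

\begin{defi}
The \textbf{leading term} of $a\in L^\times$ is $\lt a=\ac(a)\tau^{w(a)}$. For
$\gamma\in\Gamma_\Q$ and a nonzero $P=\sum P_iT^i\in L[T]$, put
$w_\gamma(P)=\min_i\{w(P_i)+i\gamma\}$. The \textbf{initial form} of $P$ is
\[
\ini_\gamma P=\tau^{w_\gamma(P)}\sum_{w(P_i)+i\gamma=w_\gamma(P)}\ac(P_i)\,T^i .
\]
We set $\lt0=\ini_\gamma0=0$ and $w_\gamma(0)=\infty$.
\end{defi}

The form $\ini_\gamma P$ depends only on $\gamma$ and on the leading terms of
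the $P_i$. It obeys the usual rules.

\begin{lem}\label{l:rules}
Let $P,P'\in L[T]$.
\begin{enumerate}
\item $\ini_\gamma(PP')=\ini_\gamma P\cdot\ini_\gamma P'$.
\item If $\ini_\gamma P+\ini_\gamma P'\neq0$, then $\ini_\gamma(P+P')$ is the
part of this sum of lowest degree in $\tau$.
\item If $e\in L^\times$ and $\lt e=c\tau^\gamma$, then
$\ini_\gamma\bigl(P(T+e)\bigr)=(\ini_\gamma P)(T+c)$.
\end{enumerate}
\end{lem}

\begin{proof}
When $w_\gamma(P)\geq\lambda$, let $\rho_\lambda(P)\in\kappa[T]$ be the
coefficient of $\tau^\lambda$ in $\ini_\gamma P$. It is nonzero exactly when
$w_\gamma(P)=\lambda$. Its coefficient of $T^i$ is $\ac(b)$ times the residue of
$P_i/b$, for any $b\in L$ of value $\lambda-i\gamma$, and is zero if there is no
such $b$. Hence $\rho_\lambda$ is additive, which gives (2).

The identity
$\rho_{\lambda+\lambda'}(PP')=\rho_\lambda(P)\rho_{\lambda'}(P')$ holds for
monomials, and so in general by additivity. This gives (1), as $\kappa[T]$ is a
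domain. Finally $\rho_\gamma(T+e)=T+c$, so the same two rules give
$\rho_\lambda\bigl(\sum P_i(T+e)^i\bigr)=(\rho_\lambda P)(T+c)$. Taking
$\lambda=w_\gamma(P)$ gives (3).
\end{proof}

\section{Key polynomials}\label{s:key}

In this section $F$ is a subfield of $K$, identified with a subfield of $H$ by
an embedding which preserves leading terms. We fix $x\in K$. For $f\in F[X]$,
$\gamma\in\Gamma_\Q$, and $z=x$ or $z\in H$, we write
\[
[f]_{z,\gamma}=\ini_\gamma f(z+T)=\ini_\gamma\sum_i\partial_if(z)\,T^i .
\]

\begin{defi}
An element $y\in H$ is an \textbf{expansion} of $x$ if $\lt f(y)=\lt f(x)$ for
all $f\in F[X]$. It is a \textbf{partial expansion of order $\gamma$} if
$[f]_{y,\gamma}=[f]_{x,\gamma}$ for all $f\in F[X]$.
\end{defi}

\begin{defi}
A polynomial $f\in F[X]$ is \textbf{$\gamma$-constant} if $T$ does not occur in
$[f]_{x,\gamma}$. A \textbf{key polynomial for $\gamma$} is a polynomial of
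least degree among those which are not $\gamma$-constant.
\end{defi}

Thus $f$ fails to be $\gamma$-constant exactly when, for some $i\geq1$,
\begin{equation}\label{e:nonconst}
\partial_if(x)\neq0\quad\text{and}\quad
\nu(\partial_if(x))+i\gamma\leq\nu(f(x)).
\end{equation}
In particular a key polynomial has positive degree.

\begin{lem}\label{l:div}
Let $Q$ be a key polynomial for $\gamma$ and let $y\in H$. If
$[g]_{y,\gamma}=[g]_{x,\gamma}$ for $g=Q$ and for all $g$ with $\deg g<\deg Q$,
then $y$ is a partial expansion of order $\gamma$.
\end{lem}

\begin{proof}
We prove $[g]_{y,\gamma}=[g]_{x,\gamma}$ by induction on $\deg g$. Suppose that
$\deg g\geq\deg Q$, and write $g=qQ+r$ with $\deg r<\deg Q$. Then $q\neq0$ and
$\deg q<\deg g$, so each of the forms $[q]$, $[Q]$, $[r]$ is the same at $x$ and
at $y$. The variable $T$ occurs in $[q][Q]$ but not in $[r]$. Hence
$[q][Q]+[r]\neq0$. By Lemma \ref{l:rules}, both $[g]_{x,\gamma}$ and
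$[g]_{y,\gamma}$ are the part of this sum of lowest degree in $\tau$.
\end{proof}

Now suppose that $y\in H$ is not an expansion of $x$. Choose $f\in F[X]$
\emph{of least degree} such that $\lt f(y)\neq\lt f(x)$. Then $\deg f\geq1$, and
$f(x)$ and $f(y)$ are not both zero. We may therefore put
\begin{equation}\label{e:exponent}
\lambda=\min\{\nu(f(x)),\,v(f(y))\}\in\Gamma',\qquad
\gamma=\max_{\substack{i\geq1\\ \partial_if(x)\neq0}}
\frac{\lambda-\nu(\partial_if(x))}{i}.
\end{equation}
Let $I$ be the set of indices at which the maximum is attained. Let $a$ and $b$
be the coefficients of $\tau^\lambda$ in $\lt f(x)$ and $\lt f(y)$ respectively;
the choice of $f$ and $\lambda$ gives $a\neq b$. As $\kappa$ is algebraically
closed, we can choose $c\in\kappa$ with
\begin{equation}\label{e:coefficient}
\Phi(c)=a-b,\qquad\text{where}\quad
\Phi(T)=\sum_{i\in I}\ac(\partial_if(x))\,T^i .
\end{equation}
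Note that $c\neq0$. The next proposition says that $\tilde c\,t^\gamma$ is the
term to add to $y$.

\begin{prop}\label{p:step}
With this notation:
\begin{enumerate}
\item $y$ is not a partial expansion of order $\delta$ for any
$\delta\geq\gamma$;
\item $f$ is a key polynomial for $\gamma$;
\item every element of $I$ is a power of $p$, so that $\Phi$ is additive and
$\gamma\in\Gamma'$;
\item $y+e$ is a partial expansion of order $\gamma$ for every $e\in H$ with
$\lt e=c\tau^\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Every polynomial of degree less than $\deg f$ has the same leading term at $x$
and at $y$. Applying this to Hasse derivatives, we obtain
\begin{gather}
[g]_{y,\gamma}=[g]_{x,\gamma}\qquad\text{whenever }\deg g<\deg f,
\label{e:low}\\
[f]_{x,\gamma}=\tau^\lambda\bigl(a+\Phi(T)\bigr),\qquad
[f]_{y,\gamma}=\tau^\lambda\bigl(b+\Phi(T)\bigr).\label{e:f}
\end{gather}

(1) For $\delta\geq\gamma$ and $i\geq1$, the elements $\partial_if(x)$ and
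$\partial_if(y)$ have value at least $\lambda-i\delta$. The coefficient of
$\tau^\lambda T^0$ is therefore $a$ in $[f]_{x,\delta}$ and $b$ in
$[f]_{y,\delta}$. These two forms differ.

(2) By \eqref{e:f}, $f$ is not $\gamma$-constant. If a key polynomial for
$\gamma$ had smaller degree, then \eqref{e:low} and Lemma \ref{l:div} would make
$y$ a partial expansion of order $\gamma$. This contradicts (1).

(3) Let $j\in I$, and let $i$ be the largest power of $p$ dividing $j$, with
$i=1$ if $p=1$. In $k[T]$ we have $(1+T)^j=(1+T^i)^{j/i}$, so
$\binom ji=j/i\neq0$ in $k$. Thus $\binom ji$ has value zero. Suppose that
$i<j$, and put $g=\partial_if$. From $\partial_{j-i}g=\binom ji\partial_jf$ we
get
\[
\nu(\partial_{j-i}g(x))+(j-i)\gamma=\lambda-i\gamma\leq\nu(g(x)),
\]
the inequality being part of the definition of $\gamma$. By \eqref{e:nonconst},
$g$ is not $\gamma$-constant. Since $\deg g<\deg f$, this contradicts (2). Hence
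$j=i$ is a power of $p$, and
$\gamma=(\lambda-\nu(\partial_jf(x)))/j$ lies in $\Gamma'$.

(4) By Lemma \ref{l:rules}(3), replacing $y$ by $y+e$ replaces $T$ by $T+c$ in
every form $[g]_{y,\gamma}$. If $\deg g<\deg f$, then $T$ does not occur in this
form, by (2) and \eqref{e:low}. Hence $[g]_{y+e,\gamma}=[g]_{x,\gamma}$. For $f$
itself, the additivity of $\Phi$ gives
\[
[f]_{y+e,\gamma}=\tau^\lambda\bigl(b+\Phi(c)+\Phi(T)\bigr)
=\tau^\lambda\bigl(a+\Phi(T)\bigr)=[f]_{x,\gamma}.
\]
Lemma \ref{l:div}, applied with $Q=f$, completes the proof.
\end{proof}

\section{Kaplansky's embedding theorem}\label{s:main}

\begin{thm}\label{t:main}
There is an injective ring homomorphism
\[
\iota:R\hookrightarrow A_R,
\]
equal to the identity on $k$, respectively on $W$, such that
$v(\iota(h))=\nu(h)$ for every $h\in R$. It is the restriction of an embedding
$K\hookrightarrow H$ which preserves leading terms.
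\end{thm}

\begin{rem}
This contains \cite[Th\'eor\`eme 4.1]{ss}, where $k_\nu$ is assumed algebraic
over $k$ and $\nu$ is assumed to have rank one on the series in all the
variables but the last. The construction is effective in the same sense as
there. Given the valuation and its leading terms, the terms of the series are
produced in increasing order by explicit formulas, here \eqref{e:exponent} and
\eqref{e:coefficient}. The recursion is transfinite in general.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $F$ and $x$ be as in Section \ref{s:key}. We first construct an expansion of
$x$. Let $\alpha$ be an ordinal. Suppose that we have defined
$c_\beta\in\kappa^\times$ and $\gamma_\beta\in\Gamma'$ for all $\beta<\alpha$,
with the $\gamma_\beta$ strictly increasing. Put
\[
y_\alpha=\sum_{\beta<\alpha}\tilde c_\beta\,t^{\gamma_\beta}\in H ,
\]
so that $y_0=0$. If $y_\alpha$ is an expansion of $x$, we stop. Otherwise we
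define $\gamma_\alpha$ and $c_\alpha$ by \eqref{e:exponent} and
\eqref{e:coefficient} with $y=y_\alpha$. Proposition \ref{p:step}(3) gives
$\gamma_\alpha\in\Gamma'$.

For $\beta<\alpha$, the difference $y_\alpha-y_\beta$ has leading term
$c_\beta\tau^{\gamma_\beta}$. By Proposition \ref{p:step}(4) at stage $\beta$,
the series $y_\alpha$ is a partial expansion of order $\gamma_\beta$. By
Proposition \ref{p:step}(1) at stage $\alpha$, it follows that
$\gamma_\beta<\gamma_\alpha$. The recursion can therefore continue. It must
stop, because the ordinals do not inject into the set $\Gamma'$. We obtain an
expansion $y$ of $x$.

Since $\lt f(y)=\lt f(x)$, we have $f(y)=0$ if and only if $f(x)=0$. Thus
$f(x)\mapsto f(y)$ is a well-defined injective homomorphism $F[x]\to H$. It
extends to $F(x)$, and still preserves leading terms because $\lt$ is
multiplicative.

Now start from $F=K_0$. The inclusion $K_0\subset H$ preserves leading terms,
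since it preserves residues of units and, in mixed characteristic,
$\lt p=\tau^{\nu(p)}$ in both $K$ and $H$. Well-order $K$, beginning with
$u_1,\dots,u_d$. Adjoin its elements one after another by the construction
above, taking unions at limit ordinals. This gives an embedding $\iota:K\to H$
which preserves leading terms, and hence values. As $\nu\geq0$ on $R$, it maps
$R$ into $A_R$.
\end{proof}

\section{Some consequences of the construction}\label{s:comp}

In rank one, only the $d$ variables have to be expanded.

\begin{coro}
If $\nu$ has rank one, then
$\iota(h)=h(\iota(u_1),\dots,\iota(u_d))$ for every $h\in R$, the series on the
right converging for $v$.
\end{coro}

\begin{proof}
Let $h_n$ be the sum of the terms of $h$ of degree less than $n$. Then
$h-h_n\in(u_1,\dots,u_d)^n$, and so
\[
v\bigl(\iota(h)-h_n(\iota(u_1),\dots,\iota(u_d))\bigr)
=\nu(h-h_n)\geq n\min_j\nu(u_j).
\]
The right side tends to infinity because $\Gamma'$ is archimedean.
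\end{proof}

In higher rank we do not claim this formula. The embedding of Theorem
\ref{t:main} is then obtained by expanding the other elements of $K$ as well.

\begin{rem}
One can normalize the first variables as in \cite{ss}. Suppose that
$\nu(u_1),\dots,\nu(u_r)$, together with $\nu(p)$ in mixed characteristic, are
linearly independent over $\Z$. The proof of Lemma \ref{l:ac} allows us to
require $\ac(u_j)=1$ for $j\leq r$. For $x=u_j$ and $F=K_0(u_1,\dots,u_{j-1})$,
the first step, with $f=X$, gives $y_1=t^{\nu(u_j)}$. The recursion stops there,
because the nonzero terms of a polynomial in $u_j$ over $F$ have distinct
values. Thus $\iota(u_j)=t^{\nu(u_j)}$ for $j\leq r$.
\end{rem}

\begin{rem}
The ring $R$ served in Theorem \ref{t:main} only to provide the subfield $K_0$.
Taking for $K_0$ the prime field, with $W=\Z_{(p)}$ in mixed characteristic, the
same proof embeds any valued field into the corresponding field $H$.
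\end{rem}

\begin{exam}
Let $p$ be prime, let $F=\mathbb F_p(t)$ with its $t$-adic valuation and
$\ac(t)=1$, and let $K=F(x)$ with $x$ a root of $f=X^p-X-t^{-1}$. Then
$\lt x=\tau^{-1/p}$, so the first step gives $y_1=t^{-1/p}$.

Suppose that $y_n=\sum_{i=1}^nt^{-1/p^i}$ with $n\geq1$. A polynomial of degree
less than $p$ has the same leading term at $x$ and at $y_n$, since the values of
$1,x,\dots,x^{p-1}$ are distinct modulo $\Z$. On the other hand $f(x)=0$ and
$f(y_n)=-t^{-1/p^n}$. Formulas \eqref{e:exponent} and \eqref{e:coefficient} give
$\gamma=-1/p^{n+1}$, $\Phi(T)=T^p$ and $c=1$. The recursion stops at the first
infinite ordinal, with the root $\sum_{i\geq1}t^{-1/p^i}$ recalled in the
introduction.
\end{exam}

\end{document}
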